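\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\mathrm{d}}
\newcommand{\ball}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\tO}{\tilde O}
\newcommand{\rnn}{\ensuremath{\mathcal{RNN}}}
\newcommand{\pleb}{\ensuremath{\mathcal{PLEB}}}
\newcommand{\rhoq}{\varrho_q}
\newcommand{\rhou}{\varrho_u}

\title{Reverse Nearest Neighbors Search in High Dimensions\\ with Additive Query Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study exact reverse nearest neighbors queries among $n$ points of $(\R^d,\ell_s)$, $0<s\le2$. For every fixed $c=1+\e$ we answer them in expected time $\tO(n^{1/c^s}+t)$ using $\tO(n^{1+1/c^s})$ space, where $t$ is the number of reverse $\e$-nearest neighbors of the query. Previous bounds with subquadratic space either multiply $t$ by a power of $n$ or have a first term $n^{1-O(\e^2)}$. For $c>3$ and $s\ge1$ we obtain more: the time $\tO(n^{\rhoq}+t)$ is achieved along the whole optimal hashing-based time-space trade-off for finding a single near neighbor. For smaller $c$ we reach this trade-off in number of memory probes, but not in running time. The same bounds hold for reporting all the points in a ball of fixed radius. Our main tool is a tree of Gaussian filters in which far-neighbor filters cancel the duplicates created by near-neighbor filters. Under the Orthogonal Vectors conjecture, $t$ cannot be replaced by the size of the exact answer.
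\end{abstract}

\section{Introduction}

In high dimensions, near neighbor search is usually solved up to an approximation factor $c=1+\e$. Locality-Sensitive Hashing (LSH) achieves query time $n^{1/c^s+o(1)}$ and space $n^{1+1/c^s+o(1)}$ in $\ell_1$ and $\ell_2$~\cite{IM98,AI06}, and data-independent hash functions cannot do better~\cite{OWZ}. Data-dependent hashing lowers the exponent to $1/(2c^s-1)$~\cite{AR15}. More generally, for $1\le s\le 2$, Andoni, Laarhoven, Razenshteyn and Waingarten~\cite{ALRW} obtain time $n^{\rhoq+o(1)}$ and space $n^{1+\rhou+o(1)}$ whenever
\begin{equation}\label{eq:ann}
\sqrt{\rhoq}+\gamma_0\sqrt{\rhou}>\sqrt{1-\gamma_0^2},\qquad\text{where }\gamma_0=1-c^{-s}.
\end{equation}
They prove this trade-off optimal in their list-of-points model of hashing.\footnote{Outside that model, function inversion gives improvements at the low-space end~\cite{McC,DGYZ}, at a cost per retrieved point that is a power of $n$.}

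A \emph{Reverse Nearest Neighbors} (\rnn) query asks for all the data points that would have the query point $q$ as a nearest neighbor~\cite{KM}. In fixed dimension it takes logarithmic time~\cite{CVY}. In high dimensions the answer can be large, and the running time has to depend on it. For $s\in\{1,2\}$, Arthur and Oudot~\cite{AO} obtain expected time
\[
\tO\big(n^{\varrho}+n^{\alpha}\,|\e(2+\e)\text{-}\rnn_P(q)|\big),\qquad \varrho=\frac1{1+\Theta(\e^2)},\quad \alpha\le\e\varrho,
\]
with worst-case space $\tO(n^2)$. Here $\e\text{-}\rnn_P(q)$ is the set of data points that would have $q$ as a $(1+\e)$-approximate nearest neighbor. They ask whether the factor $n^\alpha$ can be made logarithmic, and how far their bounds are from optimal.

The factor $n^\alpha$ arises in \emph{exhaustive $r$-\pleb} (Point Location among Equal Balls), also called spherical range reporting, which asks for all the points within distance $r$ of $q$. If there are enough hash tables to find the points at distance $r$, then closer points collide with $q$ in polynomially many of them. Ahle, Aum\"uller and Pagh~\cite{AAP} reduce the cost for $t$ points from $tn^\varrho$ to $t(n/t)^\varrho$, where $\varrho$ is the LSH exponent. They single out $n^\varrho+t$ as the target, and meet it for certain ranges of $t$. Duplicates are rare at the two ends of the trade-off~\eqref{eq:ann}. One end needs space $n^{\Theta(1/\e^2)}$. The other gives near-linear space and time $n^{1-\Theta(\e^2)}+tn^{o(1)}$; see~\cite{ACPS} and the recent comparison in~\cite[Table~1]{KP}. Aum\"uller et al.~\cite{ACPS} leave open whether more space yields a better exponent with the same output sensitivity. To our knowledge, no additive bound with exponent $1-\Omega(\e)$ and subquadratic space was known for either problem.

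\paragraph{Our contributions.}
Our main result (Theorem~\ref{thm:main}) is a data structure for exact \rnn{} queries with
\[
\text{expected query time }\ \tO\big(n^{\rhoq}+|\e\text{-}\rnn_P(q)|\big)\qquad\text{and size }\ \tO(n^{1+\rhou}).
\]
The cost per point is thus polylogarithmic. For every $\e>0$ we can take $\rhoq=\rhou$ equal to any constant above
\begin{equation}\label{eq:star}
\varrho^*=\frac{3c^s-1}{4c^{2s}-3c^s+1}<\frac1{c^s}.
\end{equation}
This is one point of a trade-off that has the same two ends as~\eqref{eq:ann}. When $c^{\min\{s,1\}}>3$ we can take any positive pair satisfying~\eqref{eq:ann}, and in particular any $\rhoq=\rhou>1/(2c^s-1)$.

The natural goal is~\eqref{eq:ann} for every $c$. We prove it when only memory probes are counted, but we fall short of it in running time. For small $\e$ our balanced exponent is $1-s\e+O(\e^2)$, whereas~\eqref{eq:ann} would give $1-2s\e+O(\e^2)$.

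The bounds are first proved for exhaustive $r$-\pleb. Section~\ref{sec:pleb} starts from the tree of~\cite{ALRW}, which alternates Gaussian filters~\cite{BDGL} with the removal of dense clusters~\cite{AR15}. When the query meets a node consisting mostly of very close points, we switch to filters that favor \emph{distant} points. Near- and far-neighbor hashing have been combined before for annulus queries~\cite{PSSS,ACPS}. What is new here is that the switch depends on the data, and that each far-neighbor step cancels exactly the duplicates created by one earlier near-neighbor step. Section~\ref{sec:interlude} gives two other ways of avoiding duplicates, which lead to the results on~\eqref{eq:ann}. Section~\ref{sec:rnn} reduces \rnn{} to exhaustive $r$-\pleb{} with only polylogarithmic loss, which removes the quadratic space term of~\cite{AO}. It also treats the bichromatic setting, and gives evidence that $\e\text{-}\rnn_P(q)$ cannot be replaced by the exact answer in the time bound.

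\section{Preliminaries}

\subsection{Problems and notation}

We write $\dist(x,x')=\|x-x'\|_s$ with $s\in(0,2]$, and $\bar s=\min\{s,1\}$, so that $\dist^{\bar s}$ is a metric. The symbol $\|\cdot\|$ is the Euclidean norm. Let $P\subset\R^d$ have $n$ points. We put $\ball_P(q,r)=\{p\in P:\dist(p,q)\le r\}$ and let $r_p$ be the distance from $p$ to $P\setminus\{p\}$. Then
\[
\rnn_P(q)=\{p\ne q:\dist(p,q)\le r_p\},\qquad
\e\text{-}\rnn_P(q)=\{p\ne q:\dist(p,q)\le c\,r_p\}.
\]

\begin{problem}[\rnn]
Given $q$, return $\rnn_P(q)$.
\end{problem}
\begin{problem}[Exhaustive $r$-\pleb]
For a radius $r$ fixed in advance and given $q$, return $\ball_P(q,r)$.
\end{problem}

The numbers $s,\e,\rhoq,\rhou$ are positive constants. The notation $\tO$ hides a factor $d\log^{O(1)}(nd)$, whose exponent depends on them. We work on a real RAM with the floor function, elementary functions and sampling from stable distributions. The query is independent of the random choices, and ``with high probability'' means with probability at least $1-1/n$. Sizes are bounded in expectation, and all our structures are built in expected polynomial time. Instances of size below a suitable constant are simply scanned. We put $L=\ln n$.

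\subsection{Reducing exhaustive $r$-\pleb{} to shell queries}\label{sec:shell}

Rescale so that $r=1$. We move to a bounded part of Euclidean space by means of random Fourier features~\cite{RR}, as in~\cite{Chr}.

\begin{lem}\label{lem:embed}
Let $r_1>1$ and $1<C<c^s$. There are a constant $R\ge1$ and a random map $F:\R^d\to\R^{O(\log n)}$, computable in $\tO(1)$ time, with $\|F(x)\|^2=R^2-1$ for all $x$ and the following property. For any $x,x'$, with probability at least $1-n^{-2}$, the number $y=\|F(x)-F(x')\|^2$ satisfies
\[
\dist(x,x')\le1\Rightarrow y\le1,\qquad \dist(x,x')>r_1\Rightarrow y>1,\qquad \dist(x,x')>c\Rightarrow y>C.
\]
\end{lem}
\begin{proof}
Draw $\omega_1,\dots,\omega_m\in\R^d$ with independent $s$-stable coordinates of characteristic function $u\mapsto e^{-\beta|u|^s}$. Let
\[
F(x)=\sqrt{\kappa/2m}\,\big(\cos\langle\omega_j,x\rangle,\ \sin\langle\omega_j,x\rangle\big)_{j\le m}.
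\]
Then $y$ is an average of $m$ independent variables in $[0,2\kappa]$ of mean $g(\dist(x,x'))$, where $g(u)=\kappa(1-e^{-\beta u^s})$ is increasing. Since $g(c)/g(1)\to c^s$ as $\beta\to0$, we can fix $\beta$ so that this ratio exceeds $C$. We then fix $\kappa$ so that $g(1)<1<g(r_1)$ and $g(c)>C$. Hoeffding's inequality with $m=O(\log n)$ concludes the proof.
\end{proof}

Let $\mathbb B$ be a Euclidean ball of radius $R$ centered at the origin. Given data and a query point in $\mathbb B$, write $y_p=\|p-q\|^2$. A \emph{shell query} scans a collection of candidates, and it must scan each point with $1-1/L\le y_p\le1$ with probability $\Omega(1)$.

To answer an exhaustive $1$-\pleb{} query we use the lifting of~\cite{AO}. Store the points $(F(p),0)$ and run a shell query from $(F(q),\sqrt{j/L})$ for each $j=0,\dots,\lfloor L\rfloor$. Output the candidates that pass the test $\dist(p,q)\le1$. With probability at least $1-1/n$ the implications of Lemma~\ref{lem:embed} hold for all pairs $(p,q)$. In that case every point of $\ball_P(q,1)$ lies in one of the shells, and in each shell query
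\begin{equation}\label{eq:good}
y_p\le C\Rightarrow p\in\ball_P(q,c),\qquad\qquad y_p\le1\Rightarrow p\in\ball_P(q,r_1).
\end{equation}
We run a linear scan in parallel, so the opposite case adds only $\tO(1)$ to the expected time. Finally, for any $n'\ge n$, taking $O(\log n')$ independent copies reduces the probability of missing a given point to $n'^{-2}$.

\subsection{Gaussian filters}

Fix constants $a,b>0$, $\gamma\in[0,1)$ and an integer $K\ge1$. Put $h=L/K$ and
\[
I=a^2+b^2+2\gamma ab,\quad U=(1-\gamma^2)b^2,\quad Q=(1-\gamma^2)a^2,\quad G=(a+\gamma b)^2-Q.
\]
An \emph{$(a,b,\gamma)$-family} consists of $M=\lceil L^2e^{hI}\rceil$ independent standard Gaussian vectors $g$, called filters. A filter accepts a unit data vector $\hat p$ if $\langle g,\hat p\rangle\ge\vartheta=(a+\gamma b)\sqrt{2h}$. It accepts a unit query vector $\hat q$ if $\langle g,\hat q\rangle\ge\vartheta'=(b+\gamma a)\sqrt{2h}$. The following estimates are standard~\cite{ALRW,Chr}.

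\begin{lem}\label{lem:filter}
Let $x=\langle\hat p,\hat q\rangle$ and let $n$ be large. In expectation,
\begin{itemize}
\item[\rm(i)] at most $2L^2e^{hU}$ filters accept $\hat p$, and at most $2L^2e^{hQ}$ accept $\hat q$;
\item[\rm(ii)] at most $2L^2e^{2hab(x-\gamma)}$ filters accept both;
\item[\rm(iii)] at most $2L^2e^{-hG+2h(a+\gamma b)(b+\gamma a)x}$ filters accept both.
\end{itemize}
Moreover, if $|x-\gamma|\le1/L$, then with probability at least $1/2$ some filter accepts both.
\end{lem}
\begin{proof}
The two inner products $W,W'$ are standard normal with correlation $x$. For $\alpha,\alpha'\ge0$,
\[
\Pr[\alpha W+\alpha'W'\ge\alpha\vartheta+\alpha'\vartheta']\le\exp\big(-\alpha\vartheta-\alpha'\vartheta'+\tfrac12(\alpha^2+\alpha'^2)+\alpha\alpha'x\big).
\]
Take $(\alpha,\alpha')$ equal to $(\vartheta,0)$, $(0,\vartheta')$, $\sqrt{2h}\,(a,b)$ and $(\vartheta,\vartheta')$ in turn, and multiply by $M\le2L^2e^{hI}$. This gives (i)--(iii), because $I=(a+\gamma b)^2+U=(b+\gamma a)^2+Q$.

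For the last claim, note that $\vartheta^2+\vartheta'^2-2\gamma\vartheta\vartheta'=2h(1-\gamma^2)I$. So for $x=\gamma$ the density of $(W,W')$ at $(\vartheta,\vartheta')$ is $\Theta(e^{-hI})$. Its logarithm changes by $O(1)$ when $x$ moves by $1/L$ and each argument by $L^{-1/2}$. Each filter therefore accepts both vectors with probability $\Omega(e^{-hI}/L)=\Omega(L/M)$.
\end{proof}

\section{Exhaustive $r$-\pleb{} in additive time}\label{sec:pleb}

\begin{defn}\label{def:adm}
The pair $(\rhoq,\rhou)$ is \emph{admissible} if there are $a,b,a',b'\ge0$ such that, for $\gamma=\gamma_0$,
\begin{gather*}
(a+\gamma b)^2+a'^2=1,\qquad a'b'\ge(1-\gamma)ab,\\
\rhoq>(1-\gamma^2)a^2+a'^2,\qquad \rhou>(1-\gamma^2)b^2+b'^2.
\end{gather*}
\end{defn}

The choice $a=b$, $a'=b'=a\sqrt{1-\gamma_0}$ shows that $(\varrho,\varrho)$ is admissible for every $\varrho$ above
\[
\frac{(1-\gamma_0)(2+\gamma_0)}{2+\gamma_0+\gamma_0^2}.
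\]
This number equals $\varrho^*$, and it is smaller than $1-\gamma_0=c^{-s}$, as claimed in~\eqref{eq:star}. The choices $(a,b,a',b')=(1,0,0,0)$ and $(0,1/\gamma_0,0,0)$ give the two ends of~\eqref{eq:ann}.

\begin{thm}\label{thm:pleb}
For every admissible pair, exhaustive $r$-\pleb{} queries can be answered with high probability in expected time $\tO(n^{\rhoq}+|\ball_P(q,cr)|)$, using $\tO(n^{1+\rhou})$ space.
\end{thm}

By Section~\ref{sec:shell}, it suffices to answer shell queries in expected time $\tO(n^{\rhoq}+|\{p:y_p\le C\}|)$, for some $C<c^s$. We first prove two geometric lemmas, then describe the data structure and analyze it.

\subsection{Clusters and liftings}

The first lemma is a variant of the cluster removal of~\cite{AR15,ALRW}.

\begin{lem}\label{lem:split}
For every $\eta\in(0,1)$ there is a constant $\xi\in(0,\eta]$ with the following property. Let $\tau\in(0,1/2]$, $z\in\mathbb B$ and $X\le R^2$. Let $A\subset\mathbb B$ consist of at most $n$ points, all with $\|p-z\|^2\le X$. Then $A$ can be partitioned in polynomial time into a remainder $A_0$ and $O(L/\tau)$ clusters, so that
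\begin{itemize}
\item[\rm(i)] each cluster lies in a ball of squared radius $X-\xi$ with center in $\mathbb B$;
\item[\rm(ii)] $\|p-z\|^2\ge X-\eta$ for all $p\in A_0$;
\item[\rm(iii)] for every $q\in\mathbb B$, at most $\tau|A_0|$ points of $A_0$ have $|\langle p-z,q-z\rangle|>\eta$.
\end{itemize}
\end{lem}
\begin{proof}
Put $\nu=\eta/2R$, $\theta=\nu^2/2R^2$, $\xi=\theta\nu^2/2$ and $v_p=p-z$. The first cluster is $\{p:\|v_p\|^2\le X-\xi\}$, which ensures (ii). Next, consider the balls of squared radius $X-\xi$ centered at $z+\theta v_{p_0}$, where $p_0$ is a remaining point. While one of them contains at least a fraction $\theta\tau/2$ of the remaining points, remove these as a cluster. This happens $O(L/\tau)$ times.

Suppose that (iii) fails at the end. Then there is $S\subseteq A_0$ with $|S|>\tau|A_0|/2$ on which $\langle v_p,q-z\rangle$ has constant sign and absolute value above $\eta$. Since $\|q-z\|\le2R$, the mean $\bar v$ of the $v_p$ over $S$ has norm at least $\nu$. Hence some $p_0\in S$ has $\langle\bar v,v_{p_0}\rangle\ge\nu^2$. All the products $\langle v_p,v_{p_0}\rangle$ are at most $R^2$, so at least a fraction $\theta$ of the points of $S$ have $\langle v_p,v_{p_0}\rangle\ge\nu^2/2$. These points satisfy
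\[
\|v_p-\theta v_{p_0}\|^2\le X-\theta\nu^2+\theta^2R^2=X-\xi,
\]
so another cluster could have been removed.
\end{proof}

The \emph{class} of a query point $q$ is the least multiple $Y$ of $\eta$ that exceeds $\|q-z\|^2$. There are $O(1)$ classes. With $D=X+Y$ we have, for $p\in A_0$,
\begin{equation}\label{eq:id}
D-y_p=2\langle p-z,q-z\rangle+e_p+e_q,
\end{equation}
where $e_p=X-\|p-z\|^2$ and $e_q=Y-\|q-z\|^2$ lie in $[0,\eta]$. Call $p\in A_0$ \emph{typical} if $|y_p-D|\le4\eta$. By Lemma~\ref{lem:split}(iii), all but $\tau|A_0|$ points of $A_0$ are typical.

\begin{lem}\label{lem:lift}
Fix a class $Y$ and reals $\alpha,\beta$ with $|\alpha|+|\beta|(D+3\eta)\le1$. There are explicit maps $p\mapsto\hat p$ on $A_0$ and $q\mapsto\hat q$ on the queries of class $Y$, into unit vectors with $O(1)$ additional coordinates, such that $\langle\hat p,\hat q\rangle=\alpha+\beta(D-y_p)$.
\end{lem}
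\begin{proof}
With $\omega=(Y/(X+\eta))^{1/4}$, let
\[
\phi(p)=\big(\sqrt2\,\omega(p-z),\ e_p/\sqrt\eta,\ \sqrt\eta\big),\qquad
\psi(q)=\big(\sqrt2\,(q-z)/\omega,\ \sqrt\eta,\ e_q/\sqrt\eta\big).
\]
Their inner product is $D-y_p$ by~\eqref{eq:id}. Their squared norms are at most $2\sqrt{Y(X+\eta)}+2\eta\le D+3\eta$. Take $(\sqrt{|\alpha|},\sqrt{|\beta|}\,\phi(p))$ and $(\mathrm{sgn}(\alpha)\sqrt{|\alpha|},\mathrm{sgn}(\beta)\sqrt{|\beta|}\,\psi(q))$. Pad them to unit length, using one new coordinate for data points and another for queries.
\end{proof}

\subsection{The data structure}\label{sec:tree}

\paragraph{Choice of the constants.}
We first perturb the numbers in Definition~\ref{def:adm}. Increase $a',b'$ slightly, increase $a,b$ and decrease $\gamma$ by much less, and rescale the four parameters. We may then assume that $a,b,a',b'>0$, that $0<\gamma<\gamma_0$ and that $a'b'>(1-\gamma)ab$. (In particular, an admissible pair remains admissible for a slightly smaller $c$.) Fix $C$ with $1/(1-\gamma)<C<c^s$, and take $R$ from Lemma~\ref{lem:embed} with $r_1=c$.

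We use $(a,b,\gamma)$-families, with exponents $I,U,Q,G$, and $(a',b',0)$-families, with exponents $I'$, $U'=b'^2$, $Q'=a'^2$ and $G'=0$. Definition~\ref{def:adm} now reads
\[
G=1-Q-Q',\qquad Q+Q'<\rhoq,\qquad U+U'<\rhou.
\]
Put $\Gamma=16\max\{(a+\gamma b)(b+\gamma a),\,a'b'\}$ and $C_1=(1+3\eta)/(1-\gamma)$, where $\eta>0$ is so small that
\[
1+4\eta<C_1\le C-4\eta,\qquad (1+11\eta)(1-\gamma)ab\le a'b',\qquad Q+Q'+2\Gamma\eta<\rhoq.
\]
Take $\xi$ from Lemma~\ref{lem:split}, and put $Z=\lfloor R^2/\xi\rfloor$ and $\tau=n^{-(1+\max\{I,I'\})/K}$. Finally, choose the constant $K$ so large that
\begin{equation}\label{eq:K}
\tau^{-Z-1}\le\min\{n^{\rhoq-Q-Q'},\ n^{\rhou-U-U'}\}.
\end{equation}

\paragraph{Preprocessing.}
We build a tree $\T$. A node carries a set $A$ of points, a ball of center $z$ and squared radius $X$ containing $A$, a counter $i$, and a stack of positive numbers. The root carries all the points, the ball $\mathbb B$, the counter $0$ and an empty stack. A node with $i=K$ is a \emph{leaf}. At any other node we apply Lemma~\ref{lem:split}. Each cluster becomes a child, with its smaller ball and with the same counter and stack. Then, separately for each class $Y$, we treat $A_0$ according to the value of $D=X+Y$.

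\begin{description}
\item[Attracting step, if $D\ge C_1$.] Put $\lambda=\gamma/(D-1)$. Lift the points so that
\[
\langle\hat p,\hat q\rangle=\lambda(D-y_p)=\gamma+\lambda(1-y_p),
\]
and draw a new $(a,b,\gamma)$-family. The resulting children have counter $i+1$, and $\lambda$ is pushed on their stack.

\item[Repelling step, if $D\le1+4\eta$ and the stack is not empty.] Let $\lambda$ be the top of the stack and put $\mu=\lambda ab/(a'b')$. Lift the points so that
\[
\langle\hat p,\hat q\rangle=\mu(y_p-1),
\]
and draw a new $(a',b',0)$-family. The resulting children have counter $i$, and $\lambda$ is popped from their stack.

\item[Stop, in all other cases.] No child is created for this class.
\end{description}
In the first two cases each filter yields one child. It holds the points of $A_0$ that the filter accepts, and it keeps the ball $(z,X)$. Empty children are discarded.

Both liftings exist by Lemma~\ref{lem:lift}. In an attracting step, $D\ge C_1$ gives $\lambda(D+3\eta)\le1$, and also $\lambda\le1-\gamma$. In a repelling step we take $\alpha=\mu(D-1)$ and $\beta=-\mu$. Then $\mu(|D-1|+D+3\eta)\le\mu(1+11\eta)\le1$, by the bound on $\lambda$ and the choice of $\eta$.

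\paragraph{Query.}
The query starts at the root. At a leaf it scans $A$. At any other node it visits all the cluster children and computes its own class. If this class stops, it scans $A_0$. Otherwise it visits those children of this class whose filter accepts $\hat q$.

\subsection{Analysis}

For a given node, let $i$, $j$ and $k$ be the numbers of attracting, repelling and cluster steps on its path from the root. We have $j\le i\le K$ and $k\le Z$, so the depth is constant. Note also that $e^{hK}=n$.

We will repeatedly use the following remark. Give the nodes nonnegative weights. Suppose that the children of each node have total weight at most $O(L^2)$ times the weight of that node, in expectation over its filters. Then the expected total weight of the tree is $L^{O(1)}$ times the weight of the root. We call such a weight \emph{balanced}.

\paragraph{Correctness of the output.}
Let $1-1/L\le y_p\le1$. At a visited node containing $p$, either $p$ is scanned, or it passes to a visited cluster child, or it undergoes a filter step. In an attracting step $\langle\hat p,\hat q\rangle$ is within $1/L$ of $\gamma$, and in a repelling step it is within $1/L$ of $0$. By Lemma~\ref{lem:filter}, some visited child then contains $p$ with probability at least $1/2$. Hence $p$ is scanned with probability at least $4^{-K}$.

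\paragraph{Expected query time.}
There are three costs: moving through the tree, scanning leaves, and scanning remainders. In the next three lemmas, unvisited nodes have weight zero.

\begin{lem}\label{lem:nav}
Apart from scanning, the query takes $\tO(n^{\rhoq})$ expected time.
\end{lem}
\begin{proof}
The weight $\tau^ke^{-h(iQ+jQ')}$ is balanced, by Lemma~\ref{lem:filter}(i) and the bound on the number of clusters. It is at least $\tau^Zn^{-Q-Q'}$ on every visited node. Processing a node takes $\tO(1/\tau)$ time. The claim follows from~\eqref{eq:K}.
\end{proof}

\begin{lem}\label{lem:leaves}
The visited leaves have expected total size $\tO(n^{\rhoq})$.
\end{lem}
\begin{proof}
A typical point has $\langle\hat p,\hat q\rangle\le8\eta$ in both kinds of step. By Lemma~\ref{lem:filter}(iii), the expected number of visited children that contain it is at most $2L^2e^{-hG+h\Gamma\eta}$ in an attracting step, and at most $2L^2e^{h\Gamma\eta}$ in a repelling step. The atypical points contribute in total at most
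\[
\tau|A_0|\cdot2L^2e^{h\max\{I,I'\}}=2L^2e^{-h}|A_0|\le2L^2e^{-hG}|A_0|.
\]
The clusters are disjoint. Hence the weight $|A|\,e^{hiG-h(i+j)\Gamma\eta}$ is balanced. It equals $n$ at the root and is at least $|A|\,n^{G-2\Gamma\eta}$ at a visited leaf. Finally, $1-G+2\Gamma\eta<\rhoq$.
\end{proof}

The next lemma is the reason for the repelling steps.

\begin{lem}\label{lem:stop}
The scanned remainders have expected total size $\tO(|\{p:y_p\le C\}|)$.
\end{lem}
\begin{proof}
Fix a point $p$. Give a visited node containing $p$ the weight
\begin{equation}\label{eq:weight}
w_p=\exp\big(2hab\,\sigma\,(y_p-1)\big),
\end{equation}
where $\sigma$ is the sum of its stack, and give all other nodes weight zero. We check that $w_p$ is balanced, using Lemma~\ref{lem:filter}(ii).
\begin{itemize}
\item In an attracting step, $p$ passes to at most $2L^2e^{-2hab\lambda(y_p-1)}$ visited children in expectation, and $\sigma$ grows by $\lambda$.
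\item In a repelling step, this number is at most $2L^2e^{2ha'b'\mu(y_p-1)}=2L^2e^{2hab\lambda(y_p-1)}$, and $\sigma$ drops by $\lambda$.
\item In a cluster step, $p$ passes to one child, and $\sigma$ is unchanged.
\end{itemize}
So the expected total weight is $L^{O(1)}$.

Now suppose that the query stops at a node where $p$ is typical. There $D<C_1$, so $y_p\le C$. Moreover, either the stack is empty and $\sigma=0$, or $D>1+4\eta$ and $y_p>1$. In both cases $w_p\ge1$. Thus $p$ is a typical point of $L^{O(1)}$ scanned remainders in expectation, and of none if $y_p>C$. At least half of each remainder is typical, so summing over $p$ proves the lemma.
\end{proof}

\paragraph{Size of the data structure.}
Fix $p$ and give each node containing it the weight $e^{-h(iU+jU')}$. This weight is balanced, by Lemma~\ref{lem:filter}(i) and because there are $O(1)$ classes. So $p$ belongs to $\tO(n^{U+U'})$ nodes in expectation. A node is nonempty and occupies $\tO(|A|+1/\tau)$ space. By~\eqref{eq:K} the total is $\tO(n^{1+\rhou})$. This completes the proof of Theorem~\ref{thm:pleb}.\qed

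\section{Interlude: reaching the near neighbor trade-off}\label{sec:interlude}

The repelling steps are what separates Definition~\ref{def:adm} from~\eqref{eq:ann}. We now drop them and deal with the duplicates by other means.

Assume~\eqref{eq:ann}. It still holds with some $\gamma\in(0,\gamma_0)$ in place of $\gamma_0$. Take $(a,b)$ proportional to $(\sqrt{\rhoq},\sqrt{\rhou})$ with $a+\gamma b=1$. Then $Q<\rhoq$, $U<\rhou$ and $G=1-Q$. Choose the other constants as in Section~\ref{sec:tree}, with $a'=b'=0$, with any given $r_1>1$, and without the condition on $a'b'$.

Let $\T'$ be the tree in which \emph{every} class makes an attracting step, with $D$ replaced by $D^*=\max\{D,C_1\}$. That is,
\[
\lambda=\gamma/(D^*-1),\qquad\langle\hat p,\hat q\rangle=\lambda(D^*-y_p)=\gamma+\lambda(1-y_p).
\]
Lemma~\ref{lem:lift} applies with $\alpha=\lambda(D^*-D)$ and $\beta=\lambda$, since $\lambda(D^*+3\eta)\le1$. In $\T'$ only leaves are scanned. The proofs of correctness, of Lemma~\ref{lem:nav} and of the size bound are unchanged.

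\begin{lem}\label{lem:plain}
In expectation, the points with $y_p>C$ occur $\tO(n^{\rhoq})$ times in total in the visited leaves of $\T'$. Each point with $y_p\ge1$ occurs $L^{O(1)}$ times in them.
\end{lem}
\begin{proof}
Call $p$ \emph{far} if $y_p>C$, and repeat the proof of Lemma~\ref{lem:leaves} with $|A|$ replaced by the number of far points of $A$. If $D\le C+4\eta$, then every far point has $\langle\hat p,\hat q\rangle\le4\eta$, so the bound for typical points applies to it. If $D>C+4\eta$, then all typical points are far. They form at least half of $A_0$, so the earlier computation loses only a factor $2$. For the second claim, the weight~\eqref{eq:weight} is still balanced, and it is at least $1$ on visited nodes containing $p$ when $y_p\ge1$.
\end{proof}

Only the points with $y_p<1$ can still be expensive. When $c$ is large, any one of them locates the whole answer. Storing a list for every data point, as in~\cite{AO}, would take quadratic space, but a random sample of the lists is enough. As in filtering search~\cite{Cha}, we charge the work to the points near the query.

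\begin{thm}\label{thm:large}
If $c^{\bar s}>3$, then the conclusion of Theorem~\ref{thm:pleb} holds for all positive $\rhoq,\rhou$ satisfying~\eqref{eq:ann}.
\end{thm}
\begin{proof}
Let $r=1$ and $t=|\ball_P(q,c)|$. Choose $r_1>1$ with $1+2r_1^{\bar s}\le c^{\bar s}$, and put $V=\ball_P(q,r_1)$. For $p\in P$ let $\Lambda_p=\{p'\in P:\dist(p,p')^{\bar s}\le1+r_1^{\bar s}\}$. By the triangle inequality,
\begin{equation}\label{eq:list}
\ball_P(q,1)\subseteq\Lambda_p\subseteq\ball_P(q,c)\qquad\text{for all }p\in V.
\end{equation}
Store each list $\Lambda_p$ independently with probability $\min\{1,n^{\rhou}/|\Lambda_p|\}$. This takes expected space at most $n^{1+\rhou}$. Also erase from the leaves of $\T'$ every point that lies in more than $n^{\rhou}$ of them. By Markov's inequality a given point is erased with probability $n^{U-\rhou}L^{O(1)}=o(1)$, so the shell queries remain correct.

Run the shell queries. As soon as they scan a point $p\in V$ whose list is stored, abandon them and scan $\Lambda_p$. By~\eqref{eq:list}, this yields the whole answer in time $\tO(t)$.

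By~\eqref{eq:good} and Lemma~\ref{lem:plain}, the points outside $V$ cost $\tO(n^{\rhoq}+t)$. For the points of $V$, fix the embedding and the tree, and order these points by first appearance in an uninterrupted run. By~\eqref{eq:list}, each has its list stored with probability at least $\pi=\min\{1,n^{\rhou}/t\}$, independently of the others. The expected number of points before the first stored list is at most $(1-\pi)/\pi\le t/n^{\rhou}$. Each of them is scanned at most $n^{\rhou}$ times per shell query. Their expected total cost is therefore $\tO(t)$.
\end{proof}

For small $c$, the duplicates can at least be skipped without being read. A \emph{probe} is an access to one stored index or real number. When we count probes, computation on values already read is free.

\begin{thm}\label{thm:probe}
For every $c>1$ and all positive $\rhoq,\rhou$ satisfying~\eqref{eq:ann}, the conclusion of Theorem~\ref{thm:pleb} holds with time replaced by number of probes.
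\end{thm}
\begin{proof}
Use $\T'$, with each leaf stored as a sorted array of indices. The query reads the embedded coordinates of each point it discovers. On its way to a leaf $A$ it also reads the cluster centers, in their order of removal, and the filters. These determine whether a given point belongs to $A$. So the query knows, without further probes, the sorted list $A'\subseteq A$ of the points of $A$ already discovered.

The positions at which $A$ and $A'$ agree form a prefix. If $|A'|<|A|$, the entry of $A$ just after this prefix is a new point, and binary search finds it with $O(\log n)$ probes. We repeat this until $|A'|=|A|$. The cost is $\tO(1)$ per visited leaf and per \emph{distinct} point. By Lemma~\ref{lem:plain} and~\eqref{eq:good}, the expected number of distinct points is $\tO(n^{\rhoq}+|\ball_P(q,cr)|)$.
\end{proof}

\section{From equal balls to exact \rnn}\label{sec:rnn}

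\subsection{Overview of the reduction}

Once the radii $r_p$ are known, an \rnn{} query asks which of the balls of center $p$ and radius $r_p$ contain $q$~\cite{KM}. Our reduction works for arbitrary positive radii. Balls of nearly equal radii are grouped, as in~\cite{AO}, and the difficulty is to avoid querying too many groups. We recurse on the median radius, in the spirit of the reduction from nearest to near neighbors in~\cite{HIM}. A grid separates the small balls. The large balls are handled by a second recursive call, except in the few grid cells where two calls would be too expensive. For those cells we store a list.

\subsection{Details of the reduction}

Fix $c'\in(1,c)$ so close to $c$ that the relevant one of Theorems~\ref{thm:pleb}, \ref{thm:large} and~\ref{thm:probe} applies with $c'$ and the same exponents. Fix constants $H$ and $\kappa$ such that
\[
2^{-\rhoq}+H^{-\rhoq}\le1,\qquad 1+\kappa^{-\bar s}\le c^{\bar s},
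\]
and put $\Delta=\max\{4n,\kappa d^{1/s}\}$.

Consider a node of the recursion with $m$ balls and median radius $r^*$. Call a ball \emph{small} if $r_p<r^*/\Delta$, \emph{large} if $r_p>\Delta r^*$, and \emph{medium} otherwise. We build the following.
\begin{itemize}
\item[i.] Split the medium balls into $O(\log\Delta)$ groups, each with radii in an interval $(rc'/c,\,r]$. On the centers of each nonempty group, build an exhaustive $r$-\pleb{} structure with factor $c'$. Repeat it enough times to miss a given point with probability at most $n^{-2}$.
\item[ii.] Choose a cubic grid of side $r^*$ such that every small ball lies in the interior of a cell. It exists because the projections of the small balls on each axis have total length less than $r^*/2$. Create one child for the small balls of each nonempty cell, and store these cells in a search tree.
\item[iii.] Create one child for the large balls, if there are any.
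\item[iv.] Call a cell \emph{heavy} if it holds more than $m/H$ small balls. For each heavy cell, store the list of the large balls that meet it.
\end{itemize}
At this node, a query $q$ proceeds as follows.
\begin{itemize}
\item[1.] Query all the structures of step i.
\item[2.] Recurse into the child of the cell containing $q$, if there is one.
\item[3.] If that cell is heavy, scan its list. Otherwise recurse into the child of the large balls.
\end{itemize}
The output consists of the points found that satisfy $p\ne q$ and $\dist(p,q)\le r_p$.

\subsection{Correctness of the output}

Take a ball that contains $q$ and belongs to a visited node. If it is small, it lies in the cell of $q$ and passes to a visited child. If it is large, it meets the cell of $q$, so it is in the scanned list or it passes to a visited child. If it is medium, it is found with probability at least $1-n^{-2}$. By the union bound, the output equals $\rnn_P(q)$ with high probability.

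\subsection{Complexity}

Each child has at most $m/2$ balls, so there are $O(\log n)$ levels, and the nodes of one level hold disjoint sets of balls. A node has at most $H$ heavy cells, so it occupies $\tO(m^{1+\rhou})$ space. The total size is $\tO(n^{1+\rhou})$.

A query visits either one child of a node, or two children of sizes at most $m/H$ and $m/2$. By the choice of $H$, the sum of $m^{\rhoq}$ over the visited nodes of each level is at most $n^{\rhoq}$.

The remaining work at a node is $\tO(1)$ for each of two kinds of ball. The first kind is a medium ball with $\dist(p,q)\le c'r\le c\,r_p$. The second is a ball in a scanned list. Such a ball meets the cell of $q$, whose diameter is $d^{1/s}r^*\le r_p/\kappa$, so
\[
\dist(p,q)^{\bar s}\le(1+\kappa^{-\bar s})\,r_p^{\bar s}\le(c\,r_p)^{\bar s}.
\]
In both cases $p\in\e\text{-}\rnn_P(q)\cup\{q\}$, and each ball is charged at most once per level. We have proved our main result.

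\begin{thm}\label{thm:main}
Fix $s\in(0,2]$, $c=1+\e>1$ and $\rhoq,\rhou>0$. Assume one of the following:
\begin{itemize}
\item[\rm(a)] $(\rhoq,\rhou)$ is admissible, for instance $\rhoq=\rhou>\varrho^*$, which includes $\rhoq=\rhou=1/c^s$;
\item[\rm(b)] $c^{\min\{s,1\}}>3$ and~\eqref{eq:ann} holds, for instance $\rhoq=\rhou>1/(2c^s-1)$.
\end{itemize}
Then any $n$ points of $(\R^d,\ell_s)$ can be preprocessed into a structure of size $\tO(n^{1+\rhou})$ that returns $\rnn_P(q)$ with high probability in expected time
\[
\tO\big(n^{\rhoq}+|\e\text{-}\rnn_P(q)|\big).
\]
If only~\eqref{eq:ann} is assumed, the same holds with time replaced by number of probes.
\end{thm}

\subsection{Bichromatic \rnn}

In the bichromatic problem there is a second point set $P'$, and $r_p$ is the distance from $p\in P$ to $P'\setminus\{p\}$. The reduction used nothing about the radii except that they are positive. Theorem~\ref{thm:main} therefore holds as stated, with $n=|P|$. The size of $P'$ affects only the preprocessing time.

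\subsection{On the output-sensitive term}

The ideal bound proposed in~\cite{AO} is $\tO(n^\varrho+|\rnn_P(q)|)$ with $\varrho<1$. The usual reduction from Orthogonal Vectors~\cite{Wil,AW} adapts to show that it is unlikely. That problem asks whether two sets of $N$ vectors in $\{0,1\}^k$ contain an orthogonal pair, one vector from each. The conjecture is that no randomized algorithm solves it in time $N^{2-\Omega(1)}k^{O(1)}$. It remains open after the recently announced refutations of the Strong Exponential Time Hypothesis; see~\cite{Chu}.

\begin{prop}
Assume the Orthogonal Vectors conjecture, and fix $s\in(0,2]$ and $\delta>0$. No structure with polynomial preprocessing time answers monochromatic \rnn{} queries with high probability while taking expected time $d^{O(1)}n^{1-\delta}$ on the queries whose answer is empty.
\end{prop}
\begin{proof}
On binary vectors, $\dist^s$ is the Hamming distance. Define $f(0)=000$, $f(1)=110$, $g(0)=100$ and $g(1)=001$, and apply these maps coordinatewise. Then $f(x)$ and $g(y)$ are at Hamming distance $k+2\langle x,y\rangle$.

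Take a prime $w\in[3k,6k]$ and put $r=w+k$. Let $E(x)\in\{0,1\}^{w^2}$ be the indicator of the graph of the polynomial over $\mathbb F_w$ whose coefficients are the bits of $x$. These vectors have weight $w$, and distinct ones are at Hamming distance at least $2(w-k+1)>r$.

For each distinct vector $x$ of the first set, create the two points $(f(x),E(x),0^r)$ and $(f(x),E(x),1^r)$. Every point then has its nearest neighbor at Hamming distance exactly $r$. The query $(g(y),0,0)$ is at Hamming distance $r+2\langle x,y\rangle$ from the first point and at least $2r$ from the second. So its answer is empty if and only if $y$ is orthogonal to no $x$.

Suppose that the structure exists, with preprocessing time $(nd)^{A}$. Split the first set into groups of size $N^{1/(2A)}$, build the structure on each group, and query each group with every $y$. Interrupt a query after ten times the assumed time bound, and count an interrupted query as nonempty. A majority vote over $O(\log N)$ independent copies decides all these emptiness questions with high probability. The total time is $(N^{3/2}+N^{2-\delta/(2A)})(k\log N)^{O(1)}$, which contradicts the conjecture.
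\end{proof}

\section{Conclusion}

Reverse nearest neighbors can be reported in additive time, with subquadratic space and with an exponent below that of data-independent LSH, for every fixed $\e$. For $c^{\min\{s,1\}}>3$ the exponents are those of the optimal hashing-based search for one near neighbor.

The main question left open is whether~\eqref{eq:ann} can be reached in running time for smaller $c$. Theorem~\ref{thm:probe} shows that counting probes cannot rule this out. What is missing is a fast way to decide whether a leaf contains a point that has not been seen yet.

We have also treated $\e$ as a constant. The depth of our trees, and with it the exponent of the logarithm in our bounds, grows quickly as $\e$ decreases. It would be useful to obtain the same powers of $n$ with a fixed power of $\log n$.

\end{document}
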